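# Sharp regularity of Brown measures of elliptic and triangular elliptic deformations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $g$ be an operator-valued elliptic element with scalar pseudo-covariance $\gamma$, and let $x$ be free from $g$ with amalgamation. We attach to the covariance of $g$ an effective variance $t$. When $|\gamma|<t$, we prove that the Brown measure of $x+g$ is a bi-Lipschitz image of the one for $\gamma=0$, and has density at most $t/(\pi(t^2-|\gamma|^2))$. For triangular elliptic operators this bound is sharp. The result removes both the non-singularity hypothesis and the hypothesis on the conditional expectation from the main theorem of Belinschi, Yin and Zhong. We also determine the support, which corrects their formula when $x$ is free from the diagonal algebra. In the scalar case we prove Zhong's homeomorphism conjecture and settle the endpoint $|\gamma|=t$.

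## 1. Introduction

### Setting

Let $(\mathcal A,\phi)$ be a von Neumann algebra with a faithful normal tracial state. Let $E$ be the trace-preserving conditional expectation onto a von Neumann subalgebra $\mathcal B$. We call $g=g_\gamma\in\mathcal A$ *elliptic with parameters $(\eta,\gamma)$* if the only nonzero $\mathcal B$-valued free cumulants of $(g,g^*)$ are
$$E(gbg^*)=\eta(b),\quad E(g^*bg)=\eta^*(b),\quad E(gbg)=\gamma\phi(b),\quad E(g^*bg^*)=\bar\gamma\phi(b).$$
Traciality gives $\phi(b\,\eta(b'))=\phi(\eta^*(b)b')$. Let $g_0$ have parameters $(\eta,0)$; for example, take $(g+i\tilde g)/\sqrt2$ with $\tilde g$ a $\mathcal B$-free copy of $g$. There are two basic examples.

* **Scalar.** Here $\mathcal B=\mathbb C$ and $\eta(1)=t$. Then $g_0=c_t$ is circular of variance $t$.
* **Triangular** [BSS]. Here $\mathcal B=L^\infty[0,1]$ and $\eta(f)(s)=\alpha\int_s^1f+\beta\int_0^sf$, with $\alpha,\beta>0$ and $|\gamma|\le\sqrt{\alpha\beta}$. We write $g=g_{\alpha,\beta,\gamma}$.

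Throughout, $x$ is affiliated with $\mathcal A$, $\phi(\log^+|x|)<\infty$, and $\mathcal D=W^*(\mathcal B,x)$ is free over $\mathcal B$ from $g_\gamma$ and from $g_0$. **Nothing is assumed about the joint distribution of $x$ and $\mathcal B$.** Put
$$S_\gamma(\lambda)=\phi\log|\lambda-x-g_\gamma|^2,\qquad \mu_\gamma=\frac1{4\pi}\nabla^2S_\gamma .$$
Thus $\mu_\gamma$ is the Brown measure of $x+g_\gamma$ [HS]. Define
$$G(\lambda)=\int\frac{d\mu_0(z)}{\lambda-z},\qquad \Phi(\lambda)=\lambda+\gamma G(\lambda).$$

### Previous results

In the scalar case, Zhong [Z] computed $\mu_0$ for bounded $x$ and proved $\mu_\gamma=\Phi_*\mu_0$. He conjectured [Z, §1.2] that $\Phi$ is a homeomorphism of $\mathbb C$ whenever $|\gamma|<t$. He verified this for self-adjoint and for $R$-diagonal $x$. The case of self-adjoint $x$ and $\gamma=-t$ was treated by Hall and Ho [HH1].

Belinschi, Yin and Zhong [BYZ, §7] extended the scalar formulas to unbounded $x$ and proved that $\mu_0$ has density at most $1/(\pi t)$. Erdős and Ji [EJ] studied its edges, and Hall and Ho [HH2] compared the support with the spectrum.

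The main theorem of [BYZ] (Theorem 1.2) concerns the triangular case with $\alpha\ne\beta$, assuming $E=\phi$ on $W^*(x)$. It asserts three things:

* $\mu_0$ is the Brown measure of $x+c_L$, where $L=\dfrac{\alpha-\beta}{\log\alpha-\log\beta}$;
* $\mu_\gamma=\Phi_*\mu_0$;
* $\Phi$ is injective on the open set carrying $\mu_0$, *if* it is non-singular there.

It does not give absolute continuity of $\mu_\gamma$ for $\gamma\neq0$. Its first assertion needs a correction, as explained after Theorem 3.

Alt and Krüger [AK] treat commutative $\mathcal B$, $x\in\mathcal B$ and $\gamma=0$. Under primitivity and regularity assumptions they obtain a bounded density, a Perron–Frobenius description of the support, and a classification of edge singularities. Collins et al. [CKMYZ] prove absolute continuity for nonconstant polynomials in circular elements without adjoints.

### New results

Define the *effective variance* $t=t(\eta)\in[0,\infty)$ by
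$$\frac1t=\sup_{V}\ \phi\big(V(1+\eta(V))^{-1}\big),\tag{1}$$
where $V$ ranges over the positive invertible elements of $\mathcal B$. In the scalar case this is the usual variance. If $\eta(b)\ge\delta\phi(b)$ for all $b\ge0$, then $t\ge\delta$.

**Theorem 1.** *Suppose $t>0$. Then $|\gamma|\le t$, and the following hold for every $x$.*

*(a) The function $S_0(\lambda)-|\lambda|^2/t$ is concave. The measure $\mu_0$ has a density $\rho_0\le1/(\pi t)$. Moreover $|G|\le t^{-1/2}$, and $G$ is $1/t$-Lipschitz on $\mathbb C$.*

*(b) We have $\mu_\gamma=\Phi_*\mu_0$, and $S_\gamma(\Phi(\lambda))=S_0(\lambda)+\operatorname{Re}(\gamma G(\lambda)^2)$ for all $\lambda\in\mathbb C$.*

*(c) If $|\gamma|<t$, then $\Phi$ is a homeomorphism of $\mathbb C$ and*
$$\Big(1-\frac{|\gamma|}t\Big)|\lambda-\lambda'|\le|\Phi(\lambda)-\Phi(\lambda')|\le\Big(1+\frac{|\gamma|}t\Big)|\lambda-\lambda'|.$$
*The measure $\mu_\gamma$ has a density $\rho_\gamma$, and almost everywhere*
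$$\rho_\gamma\circ\Phi=\frac{\rho_0}{|1+\gamma\,\partial G|^2-\pi^2|\gamma|^2\rho_0^2}\le\frac{t}{\pi(t^2-|\gamma|^2)}.$$

*(d) The constant $1/t$ is optimal for each $\eta$: the supremum of $\operatorname{Lip}(G)$ over $x\in\mathcal B$ equals $1/t$.*

Call $\eta$ *flat* if there are $\delta,C>0$ such that $\eta-\delta\phi$ is completely positive and $\eta(b)\le C\phi(b)$ for $b\geq0$. This includes all variance profiles bounded above and below. A flat $\eta$ extends to a bounded map $L^1(\mathcal B)\to\mathcal B$.

Put $N(\lambda)=\phi(|\lambda-x|^{-2})\in(0,\infty]$. When $N(\lambda)<\infty$, let $r=(\lambda-x)^{-1}\in L^2$ and define a positive map on $\mathcal B$ by $K_\lambda(b)=\eta(E(rbr^*))$. Writing $\operatorname{spr}$ for the spectral radius, set
$$\Xi=\{\lambda: N(\lambda)=\infty\ \text{ or }\ \operatorname{spr}K_\lambda>1\}.$$

**Theorem 2.** *Suppose $\eta$ is flat. Then $\Xi$ is open, $\mu_0(\Xi)=1$, and $\rho_0$ is real analytic and strictly positive on $\Xi$. In particular $\operatorname{supp}\mu_\gamma=\Phi(\overline\Xi)$. If $|\gamma|<t$, then $\Phi:\Xi\to\Phi(\Xi)$ is a real analytic diffeomorphism, and $\rho_\gamma$ is real analytic and strictly positive on $\Phi(\Xi)$.*

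**Theorem 3 (triangular case).** *Let $g=g_{\alpha,\beta,\gamma}$ with $\alpha\ne\beta$.*

*(a) The covariance is flat, and $t=L>\sqrt{\alpha\beta}\ge|\gamma|$. Hence all conclusions of Theorems 1 and 2 hold for every $x$ and every admissible $\gamma$. The density and Lipschitz bounds are attained at $x=0$.*

*(b) If $x$ is free from $\mathcal B$, then*
$$\Xi=\Big\{\lambda:\ N(\lambda)=\infty\ \text{ or }\ N(\lambda)\,\tau\big(|\phi((\lambda-x)^{-1})|^2\big)>1\Big\},$$
*where*
$$\tau(\nu)=\beta+\frac1\nu-\frac{\alpha-\beta}{e^{(\alpha-\beta)\nu}-1},\qquad\tau(0)=\frac{\alpha+\beta}2 .$$

*(c) If $W^*(x)$ commutes with $\mathcal B$ and $E=\phi$ on $W^*(x)$, then $\Xi=\{N>1/L\}$ and $\mu_0$ is the Brown measure of $x+c_L$, with $c_L$ free from $x$.*

**A correction to [BYZ].** In [BYZ] the conclusion of (c) is asserted for $x$ free from $\mathcal B$. In that setting it is false, as one can see without our results.

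Take $x=c_1$ free from $W^*(\mathcal B,g_{2,1,0})$. Cumulants add, so $x+g_{2,1,0}$ is distributed as $g_{3,2,0}$. Its Brown measure is uniform on the disc of squared radius $1/\log(3/2)\approx2.466$ [AH, BSS]. But $x+c_L$ is circular of variance $1+1/\log2\approx2.443$. Theorem 3(b) gives the first value.

The cause is that the formulas for $g_{ij}$ in [BYZ, §4.2] require $\varepsilon_1,\varepsilon_2\in\mathcal B$ to commute with $x$. The scalar results in [BYZ, §7] are unaffected. In the free case we give no closed formula for the density; for bounded $x$, its potential is given by Proposition 5 below.

**Theorem 4 (scalar case).** *Let $\mathcal B=\mathbb C$, $t>0$ and $\gamma=|\gamma|e^{2i\theta}$. The following are equivalent:*

1. *$|\gamma|<t$, or $\operatorname{Im}(e^{-i\theta}x)$ is not a scalar;*
2. *$\Phi$ is a homeomorphism of $\mathbb C$;*
3. *$\mu_\gamma$ is absolutely continuous.*

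*When they hold, $\Phi$ is locally bi-Lipschitz and $\rho_\gamma$ is locally bounded.*

This proves Zhong's conjecture. It also shows that adding a free semicircular element to $x$ gives an absolutely continuous Brown measure unless $\operatorname{Im}x$ is a scalar.

**Method.** We write the potential as an infimum of quadratic polynomials in $\lambda$ whose leading coefficients are exactly the quantities in (1). For matrix-valued semicircular elements, variational formulas for the determinant were obtained by Mai and Speicher [MS] in the centered case. The shifted case is due to Kargin [K] and S. Yin, following a proposal of Speicher (see the introduction of [K]). Kargin also notes that the potential is an infimum of quadratics. We prove the formula we need directly, for arbitrary $\mathcal B$.

The push-forward computation adapts that of [Z]. The passage from a Lipschitz Cauchy transform to a bi-Lipschitz transport also appears in Jalowy's work on the heat flow of polynomials [J].

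## 2. The Dyson equation

By [NSS, Theorem 3.6], freeness from $\mathcal D$ over $\mathcal B$ implies that $g$ is elliptic over $\mathcal D$ with parameters $(\eta\circ E,\gamma)$. We write $\eta,\eta^*$ also for $\eta\circ E,\eta^*\circ E$. Since
$$\phi\big(V(1+\eta(V))^{-1}\big)=\phi\big(E(V)(1+\eta(EV))^{-1}\big),$$
the supremum (1) may be taken over $V\in\mathcal D$.

For $\varepsilon>0$ and $y=z-x-g_\gamma$, put $S^\varepsilon_\gamma(z)=\phi\log(y^*y+\varepsilon^2)$ and
$$H=\begin{pmatrix}\varepsilon&y\\-y^*&\varepsilon\end{pmatrix},\qquad M_\gamma(z)=E_{\mathcal D}(H^{-1})=\begin{pmatrix}u&-P^*\\P&v\end{pmatrix}.$$
Explicitly,
$$u=\varepsilon E_{\mathcal D}[(yy^*+\varepsilon^2)^{-1}],\quad v=\varepsilon E_{\mathcal D}[(y^*y+\varepsilon^2)^{-1}],\quad P=E_{\mathcal D}[(y^*y+\varepsilon^2)^{-1}y^*].$$
The function $S_\gamma^\varepsilon$ is subharmonic and decreases to $S_\gamma\not\equiv-\infty$ as $\varepsilon\downarrow0$ [HS].

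**Bounded $x$.** All these quantities are smooth in $(z,\varepsilon)$, the elements $u,v$ are positive and invertible, and
$$\partial_zS_\gamma^\varepsilon=\phi(P),\qquad\partial_\varepsilon S_\gamma^\varepsilon=2\phi(u)=2\phi(v).\tag{2}$$

Write $H=H_0+iY$, where $Y=\left(\begin{smallmatrix}0&ig\\-ig^*&0\end{smallmatrix}\right)$ is semicircular over $M_2(\mathcal D)$ and $\operatorname{Re}H_0=\varepsilon$. The matrix $M=M_\gamma(z)$ satisfies the Dyson equation $M^{-1}=H_0+E_{\mathcal D}(YMY)$. It is the only solution whose real part is positive and invertible [HRS]. In entries, the equation reads
$$M^{-1}=\begin{pmatrix}A&a\\-a^*&B\end{pmatrix},\qquad A=\varepsilon+\eta(v),\quad B=\varepsilon+\eta^*(u),\quad a=z-\gamma\phi(P)-x.\tag{3}$$
Multiplying out gives
$$P=va^*A^{-1},\qquad v(B+a^*A^{-1}a)=1,\qquad Au+aP=1.\tag{4}$$
Hence $k=A^{-1/2}av^{1/2}$ satisfies
$$1-k^*k=v^{1/2}Bv^{1/2},\qquad 1-kk^*=A^{1/2}uA^{1/2}.\tag{5}$$
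In particular $\|k\|\le1$. Since $P=v^{1/2}k^*A^{-1/2}$, Cauchy–Schwarz and (1) with $V=v/\varepsilon$ give
$$|\partial_zS_\gamma^\varepsilon|^2\le\phi(vA^{-1})\le1/t.\tag{6}$$

By (3), $M_0(\lambda)$ solves the equation for the parameter $\gamma$ at the point $z=\lambda+\gamma\,\partial S_0^\varepsilon(\lambda)$. Uniqueness yields
$$M_\gamma\big(\lambda+\gamma\,\partial S_0^\varepsilon(\lambda)\big)=M_0(\lambda).\tag{7}$$

**Unbounded $x$.** Let $x_n=x1_{[0,n]}(|x|)$, and fix $z$ and $\varepsilon$. Then $y_n\to y$ in measure, so the generalized singular numbers of $y_n$ converge almost everywhere to those of $y$ [FK]. They are bounded by those of $x$ plus $|z|+\|g\|$. Dominated convergence gives
$$S^\varepsilon_{\gamma,n}(z)\to S^\varepsilon_\gamma(z).\tag{8}$$

The difference $H_n^{-1}-H^{-1}$ has norm at most $2/\varepsilon$, and the trace of its support tends to $0$. So $u_n,v_n,P_n,A_n,A_n^{-1},B_n$ converge in $L^2$ to the corresponding elements for $x$. Sums and products are continuous in measure. Therefore (4) holds for unbounded $x$ too.

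## 3. A variational formula

**Proposition 5.** *Let $x$ be bounded and $a=\lambda-x$. For positive invertible $V\in\mathcal D$, put $W=1+\eta(V)$ and*
$$J_\varepsilon(V)=\phi\log W-\phi\log V+\phi(aVa^*W^{-1})+\varepsilon^2\phi(V)-1.$$
*Then $S_0^\varepsilon(\lambda)=\min_VJ_\varepsilon(V)$ for $\varepsilon>0$, and $S_0(\lambda)=\inf_VJ_0(V)$.*

*Proof.* Use the notation of §2 with $\gamma=0$. Put $V_*=v/\varepsilon$, so that $W_*=A/\varepsilon$. We first show that $V_*$ is a minimizer.

Given $V$, set $R=V_*^{-1/2}VV_*^{-1/2}$ and $T=W_*^{-1/2}WW_*^{-1/2}$. Multiplicativity of the Fuglede–Kadison determinant gives
$$J_\varepsilon(V)-J_\varepsilon(V_*)=\phi\log T-\phi\log R+\phi(kRk^*T^{-1})-\phi(kk^*)+\varepsilon\phi(v(R-1)).\tag{9}$$

Right multiplication by $R$ and left multiplication by $T$ are commuting positive invertible operators on $L^2(\mathcal D)$. Integrate the inequality $r/s-1\ge\log r-\log s$ against their joint spectral measure at the vector $k$. This gives
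$$\phi(kRk^*T^{-1})-\phi(kk^*)\ge\phi(k^*k\log R)-\phi(kk^*\log T).\tag{10}$$

Next, the map
$$\Psi(c\oplus b)=A^{-1/2}\big(\varepsilon c+\eta(v^{1/2}bv^{1/2})\big)A^{-1/2}$$
is unital and completely positive on $\mathbb C\oplus\mathcal D$, and $T=\Psi(1\oplus R)$. The logarithm is operator concave, so the operator Jensen inequality [Ch] gives $\log T\ge\Psi(0\oplus\log R)$. Pair this with the positive element $1-kk^*=A^{1/2}uA^{1/2}$ and use (5):
$$\phi((1-kk^*)\log T)\ge\phi\big(v^{1/2}\eta^*(u)v^{1/2}\log R\big)=\phi\big((1-k^*k-\varepsilon v)\log R\big).\tag{11}$$
Combining (9)–(11),
$$J_\varepsilon(V)-J_\varepsilon(V_*)\ge\varepsilon\,\phi\big(v(R-1-\log R)\big)\ge0 .$$

Thus $V_*$ is a minimizer, hence a critical point, and it depends smoothly on $\varepsilon$. By (2),
$$\frac d{d\varepsilon}J_\varepsilon(V_*)=2\varepsilon\phi(V_*)=2\phi(v)=\partial_\varepsilon S_0^\varepsilon(\lambda).$$
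As $\varepsilon\to\infty$ we have $\varepsilon^2V_*\to1$ in norm. So both $J_\varepsilon(V_*)$ and $S_0^\varepsilon(\lambda)$ equal $2\log\varepsilon+o(1)$, and therefore they coincide for all $\varepsilon$. Taking the infimum over $\varepsilon$ gives the formula for $S_0$. ∎

## 4. Proof of Theorem 1

**The inequality $|\gamma|\le t$.** Given $V$ in (1), put $W=1+\eta(V)$, $\kappa=\phi(VW^{-1})$ and $X=V^{1/2}W^{-1}gV^{1/2}$. Then
$$\phi(X^2)=\gamma\kappa^2,\qquad\|X\|_2^2=\phi(W^{-1}VW^{-1}\eta(V))\le\kappa.$$
Since $|\phi(X^2)|\le\|X\|_2^2$, we get $|\gamma|\kappa\le1$. Take the supremum over $V$.

**Part (a).** Let $\mathcal C$ be the class of real-valued subharmonic functions $S$ on $\mathbb C$ for which $S-|\lambda|^2/t$ is concave.

For $S\in\mathcal C$, the second derivative in every unit direction is at most $2/t$ in the sense of distributions. The second derivatives in two orthogonal directions have nonnegative sum, so each is also at least $-2/t$. Hence $S\in C^{1,1}$. With $p=\partial S$, the Hessian of $S$ has eigenvalues $2(\bar\partial p\pm|\partial p|)$. Therefore
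$$\bar\partial p\ge0,\qquad\bar\partial p+|\partial p|\le1/t\quad\text{a.e.}\tag{12}$$
In particular $p$ is $1/t$-Lipschitz. The class $\mathcal C$ is closed under locally uniform limits. Along such limits the equi-Lipschitz gradients converge locally uniformly.

Let $x$ be bounded. As a function of $\lambda$, $J_\varepsilon(V)$ equals $\phi(VW^{-1})|\lambda|^2$ plus a real affine function. By (1), $J_\varepsilon(V)-|\lambda|^2/t$ is concave. An infimum of concave functions is concave, so Proposition 5 gives $S_0^\varepsilon\in\mathcal C$.

For general $x$, the functions $S^\varepsilon_{\gamma,n}$ are equi-Lipschitz by (6). So the convergence (8) and the convergence $S_\gamma^\varepsilon\downarrow S_\gamma$ are both locally uniform, and likewise for $\gamma=0$. Thus $S_0^\varepsilon,S_0\in\mathcal C$.

By (12), $\mu_0$ has density at most $1/(\pi t)$. Its Cauchy transform is therefore continuous, and
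$$G=\partial S_0=\lim_{\varepsilon\downarrow0}\partial S_0^\varepsilon,\qquad\rho_0=\bar\partial G/\pi .\tag{13}$$
Now (6) and (12) give the remaining claims in (a).

**Part (b).** First let $x$ be bounded and $\varepsilon>0$. Write $p=\partial S_0^\varepsilon$, $q=\partial S_\gamma^\varepsilon$ and $\Phi^\varepsilon=\mathrm{id}+\gamma p$. By (7), $q\circ\Phi^\varepsilon=p$. Hence
$$(\Phi^\varepsilon)^*(dq\wedge dz)=dp\wedge(d\lambda+\gamma\,dp)=dp\wedge d\lambda .$$
The smooth map $\Phi^\varepsilon$ differs from the identity by at most $\sqrt t$, so it is proper of degree one. Also $dq\wedge dz=\frac i2\nabla^2S_\gamma^\varepsilon\,d^2z$, and similarly for $p$. It follows that
$$\int f\,\nabla^2S^\varepsilon_\gamma\,d^2z=\int(f\circ\Phi^\varepsilon)\,\nabla^2S_0^\varepsilon\,d^2\lambda\qquad(f\in C_c^\infty).\tag{14}$$

We also have
$$S_\gamma^\varepsilon(\Phi^\varepsilon(\lambda))=S_0^\varepsilon(\lambda)+\operatorname{Re}(\gamma p(\lambda)^2).\tag{15}$$
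Indeed, by (2) and (7), both sides have $\varepsilon$-derivative $2\phi(v)+2\operatorname{Re}(\gamma p\,\partial_\varepsilon p)$, and their difference tends to $0$ as $\varepsilon\to\infty$.

For general $x$, apply (14) and (15) to $x_n$, let $n\to\infty$, and then let $\varepsilon\downarrow0$. The potentials and the maps converge locally uniformly, the measures converge vaguely, and the functions $f\circ\Phi^\varepsilon$ are supported in one compact set. This proves (b).

**Part (c).** By (a), $\gamma G$ is a contraction with constant $|\gamma|/t<1$. This gives the two Lipschitz bounds, and Banach's fixed point theorem gives surjectivity.

Put $e=1-|\gamma|/t$ and $\xi=\pi\rho_0\in[0,1/t]$. By (12), $|1+\gamma\partial G|\ge e+|\gamma|\xi$. Hence
$$\det D\Phi=|1+\gamma\partial G|^2-|\gamma|^2\xi^2\ge e(e+2|\gamma|\xi)\quad\text{a.e.}\tag{16}$$
The change of variables formula for bi-Lipschitz maps gives $\rho_\gamma\circ\Phi=\rho_0/\det D\Phi$. The function $\xi/(e(e+2|\gamma|\xi))$ is increasing in $\xi$ and equals $t/(t^2-|\gamma|^2)$ at $\xi=1/t$. This proves (c).

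**Part (d).** Fix $V\in\mathcal B$ as in (1), and put $W=1+\eta(V)$. Let $U$ be the unitary in the polar decomposition of $W^{-1/2}V^{1/2}$. Set $a_0=W^{1/2}UV^{-1/2}$ and $x=-a_0$. Then
$$a_0Va_0^*=1+\eta(V),\qquad\phi(a_0^{-2})=\phi\big((U^*W^{-1/2}V^{1/2})^2\big)=\phi(VW^{-1}).$$
By the first identity there is $\vartheta<1$ such that, for $\lambda$ near $0$, the element $a=\lambda+a_0$ is invertible and $a^{-1}\eta(V)(a^{-1})^*\le\vartheta V$.

By (4) with $\gamma=0$, we have $v\le a^{-1}(\varepsilon+\eta(v))(a^{-1})^*$. So $m=\|V^{-1/2}vV^{-1/2}\|$ satisfies $m\le O(\varepsilon)+\vartheta m$. Hence $\|v\|=O(\varepsilon)$, and $\phi(B)\le\varepsilon+\|g_0\|^2\phi(u)=O(\varepsilon)$ by (2).

Since $P=(1-vB)a^{-1}$, (13) gives $G(\lambda)=\phi((\lambda+a_0)^{-1})$ near $0$. Thus $|G'(0)|=\phi(VW^{-1})$. Taking the supremum over $V$ proves (d). ∎

## 5. Proof of Theorem 2

We use the following scalar results, from [Z] and [BYZ, Theorems 7.3, 7.7, 7.10 and Lemma 7.6].

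**Scalar facts.** Let $y$ satisfy $\phi(\log^+|y|)<\infty$ and be free from a circular element $c_\delta$. The set $\Xi'=\{\lambda:\phi(|\lambda-y|^{-2})>1/\delta\}$ is open. On $\Xi'$ define $w_0>0$ by $\phi((|\lambda-y|^2+w_0^2)^{-1})=1/\delta$, and put $w_0=0$ elsewhere. Then:

* **(S1)** $w_\varepsilon:=\varepsilon+\delta\varepsilon\,\phi((|\lambda-y-c_\delta|^2+\varepsilon^2)^{-1})$ tends to $w_0$ as $\varepsilon\downarrow0$.
* **(S2)** $\partial_\lambda\phi\log(|\lambda-y-c_\delta|^2+\varepsilon^2)=\phi\big((|\lambda-y|^2+w_\varepsilon^2)^{-1}(\lambda-y)^*\big)$.
* **(S3)** $\phi\log|\lambda-y-c_\delta|^2=\phi\log(|\lambda-y|^2+w_0^2)-w_0^2/\delta$.
* **(S4)** The Brown measure of $y+c_\delta$ has a continuous, strictly positive density on $\Xi'$.

Let $\eta$ be flat. We may assume $\delta\le1\le C$. Let $g'$ be elliptic with parameters $(\eta-\delta\phi,0)$ and free from $\mathcal D$ over $\mathcal B$; it exists by [Sh]. Let $c_\delta$ be free from $W^*(\mathcal D,g')$. Since cumulants add, we may realize $g_0$ as $g'+c_\delta$. We apply the scalar facts to $y=x+g'$.

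**Step 1: analyticity on $\Xi'$.** By (13), (S1) and (S2),
$$G(\lambda)=\phi\big((|\lambda-y|^2+w_0^2)^{-1}(\lambda-y)^*\big)\qquad(\lambda\in\Xi').$$
This expression and the equation for $w_0$ are built from the entries of $\left(\begin{smallmatrix}w&\lambda-y\\-(\lambda-y)^*&w\end{smallmatrix}\right)^{-1}$. These are real analytic in $(\lambda,w)$ for $w>0$, by the Neumann series. The left side of the equation for $w_0$ has negative $w$-derivative. By the implicit function theorem, $G$ and $\rho_0$ are real analytic on $\Xi'$. By (S4), $\rho_0>0$ there.

**Step 2: the set $F=\mathbb C\setminus\Xi'$ has no mass.** For $\lambda\in F$, the inverse $R_\lambda=(\lambda-y)^{-1}$ satisfies $\|R_\lambda\|_2^2\le1/\delta$. By (13), (S1) and (S2), $G(\lambda)=\phi(R_\lambda)$.

The resolvent identity shows that $\lambda\mapsto R_\lambda$ is continuous from $F$ to $L^1$. Being bounded in $L^2$, it is weakly continuous in $L^2$. Hence
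$$\frac{G(\lambda')-G(\lambda)}{\lambda'-\lambda}=-\phi(R_\lambda R_{\lambda'})\longrightarrow-\phi(R_\lambda^2)\qquad(F\ni\lambda'\to\lambda).$$
Almost every point of $F$ is a Lebesgue density point of $F$ at which $G$ is differentiable. At such a point $F$ approaches from every direction, so the limit forces $\bar\partial G=0$. Since $\mu_0$ is absolutely continuous, $\mu_0(F)=0$.

**Step 3: $\Xi'=\Xi$.** Fix $\lambda$, use §2 with $\gamma=0$ and $a=\lambda-x$, and put $\ell=\varepsilon+\phi(v)$. By (S1), $\ell$ has a finite limit $\ell_0$ as $\varepsilon\downarrow0$, and $\ell_0>0$ exactly when $\lambda\in\Xi'$.

On positive elements we have $\delta\phi\le\eta\le C\phi$, and by duality the same holds for $\eta^*$. Hence $\delta\ell\le A,B\le C\ell$. By (4),
$$1\ge\phi(v)/\ell\ge\delta\,\phi\big((a^*a+\delta C\ell^2)^{-1}\big).$$
So $\ell_0=0$ implies $N(\lambda)<\infty$. Points with $N(\lambda)=\infty$ therefore lie in both sets.

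Suppose now that $N(\lambda)<\infty$. Put $r=a^{-1}$, $h=rr^*$ and $Z=rAr^*$. Then $h,Z\in L^1$, $\delta\ell h\le Z\le C\ell h$, and $v=(B+Z^{-1})^{-1}$. Let
$$f_b(z)=z-(b+1/z)^{-1}=\frac{bz^2}{1+bz}.$$
Inversion reverses order, so $f_{\delta\ell}(Z)\le Z-v\le f_{C\ell}(Z)$. Since $f_b$ is increasing, $\phi(f_b(Z))$ is monotone in $Z$ [FK]. Therefore
$$\delta\ell\,\omega(\delta\ell)\le\phi(Z-v)\le C\ell\,\omega(C\ell),\qquad\omega(b):=\phi\Big(\frac{b^2h^2}{1+b^2h}\Big).$$
The function $\omega$ is positive and increasing on $(0,\infty)$, and $\omega(0+)=0$ by dominated convergence.

Now $K_\lambda(A)-A=\eta(Z-v)-\varepsilon$, so
$$\delta^2\ell\,\omega(\delta\ell)-\varepsilon\ \le\ K_\lambda(A)-A\ \le\ C^2\delta^{-1}\omega(C\ell)\,A.\tag{17}$$
For a positive map $K$ and a positive invertible $A$, the inequality $K(A)\le cA$ implies $\operatorname{spr}K\le c$, and $K(A)\ge cA$ implies $\operatorname{spr}K\ge c$. This follows by iteration, since $\|K^n\|=\|K^n(1)\|$.

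If $\ell_0=0$, the upper bound in (17) gives $\operatorname{spr}K_\lambda\le1$. If $\ell_0>0$, the lower bound is a positive scalar for small $\varepsilon$, so $\operatorname{spr}K_\lambda>1$. Thus $\Xi'=\Xi$.

Finally, $\Phi$ is continuous and proper, so $\operatorname{supp}\mu_\gamma=\Phi(\overline\Xi)$. If $|\gamma|<t$, then (16) holds everywhere on $\Xi$ by continuity. Together with Theorem 1(c), this gives the remaining claims. ∎

## 6. Proof of Theorem 3

Put $d=\alpha-\beta$. Then $(\eta f)'=-df$ and $(\eta^*f)'=df$.

**Part (a).** Flatness holds with $\delta=\min(\alpha,\beta)$ and $C=\max(\alpha,\beta)$. For $V\ge0$ in $\mathcal B$ with $\phi(V)=m$, the function $W=1+\eta(V)$ satisfies $W'=-dV$, $W(0)=1+\alpha m$ and $W(1)=1+\beta m$. So
$$\phi(VW^{-1})=\frac1d\log\frac{1+\alpha m}{1+\beta m}.\tag{18}$$
This increases to $1/L$ as $m\to\infty$, so $t=L$. The logarithmic mean of distinct numbers strictly exceeds their geometric mean.

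For $x=0$, part (c) below shows that $\mu_0$ is uniform on the disc $|\lambda|^2\le t$. On this disc $\Phi(\lambda)=\lambda+\gamma\bar\lambda/t$, so the density and Lipschitz bounds are attained.

**Part (b).** Suppose $N=N(\lambda)<\infty$. Freeness gives
$$E(rbr^*)=Q(b):=\nu b+(N-\nu)\phi(b),\qquad\nu=|\phi(r)|^2\le N.$$
Hence $\operatorname{spr}K_\lambda=\operatorname{spr}(\eta Q)=\operatorname{spr}(Q\eta)$.

Let $f(s)=e^{-d\nu s}$. Then $(Q\eta f)'=-d\nu f=f'$, so $Q\eta f-f$ is constant. Integrating shows that the constant is $N\phi(\eta f)-\phi(f)$. By the spectral radius test after (17), $\operatorname{spr}K_\lambda>1$ exactly when this constant is positive. Finally,
$$\frac{\phi(\eta f)}{\phi(f)}=\frac{\int_0^1(\alpha s+\beta(1-s))f(s)\,ds}{\int_0^1f(s)\,ds}=\tau(\nu).$$

**Part (c).** Here $E(rbr^*)=Nb$, so the preceding computation applies with $\nu=N$. The condition $N\tau(N)>1$ is equivalent to $N>1/L$.

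The rest is the computation of [BYZ], which is valid in this case. We have $\mathcal D=L^\infty[0,1]\bar\otimes W^*(x)$, and (4) becomes
$$v=A(AB+a^*a)^{-1},\quad u=B(AB+aa^*)^{-1},\quad P=(AB+a^*a)^{-1}a^*.$$
Thus $Ev=AD$ and $Eu=BD$, where $D(s)=\phi((A(s)B(s)+a^*a)^{-1})$. It follows that $A'=-dAD$ and $B'=dBD$. So $AB=w^2$ is constant.

For $\lambda\in\Xi$ we have $\phi(v)/\varepsilon\to\infty$, by Step 3 of §5. Then (18) gives
$$\phi((w^2+a^*a)^{-1})=\phi(vA^{-1})\to1/L .$$
By (13), (S1) and (S2), $G$ agrees on $\Xi$ with the Cauchy transform of the Brown measure of $x+c_L$. The two probability measures therefore agree on $\Xi$. Since $\mu_0(\Xi)=1$, they are equal. ∎

## 7. Proof of Theorem 4

Theorem 1(c) covers $|\gamma|<t$. Multiplying $x$ and $g$ by $e^{-i\theta}$ conjugates $\Phi$ by a rotation. So we may assume $\gamma=t$, in which case $g$ is self-adjoint.

If $\operatorname{Im}x$ is a scalar, then $\mu_\gamma$ is carried by a horizontal line. By Theorem 2, $\Phi$ maps the nonempty open set $\Xi$ into that line. So conditions 2 and 3 both fail.

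Suppose $\operatorname{Im}x$ is not a scalar. Put $\Lambda=1+x^*x$ and
$$\sigma=\inf_{c\in\mathbb R}\big\|\Lambda^{-1/2}(\operatorname{Im}x-c)\Lambda^{-1/2}\big\|_2 .$$
This is the distance in $L^2$ from a vector to a line not containing it, so $\sigma>0$.

By (S3) and concavity in $s$,
$$S_0(\lambda)=\max_{s\ge0}\big[\phi\log(|\lambda-x|^2+s)-s/t\big],\tag{19}$$
and the maximizer $s=w_0^2$ is at most $t$.

Fix $R>0$, $|\lambda|\le R$ and $0<\zeta\le1$. Let $s_\pm$ be the maximizers at $\lambda\pm i\zeta$, and put $h_\pm=|\lambda\pm i\zeta-x|^2+s_\pm$. Then, for some real $c$,
$$h:=\frac{h_++h_-}2=|\lambda-x|^2+\zeta^2+\frac{s_++s_-}2,\qquad\frac{h_+-h_-}2=-2\zeta(\operatorname{Im}x-c).$$
Write $h_\pm=h^{1/2}(1\pm Y)h^{1/2}$, where $Y$ is a self-adjoint contraction. There is a constant $C_R$ with $h\le C_R\Lambda$, that is, $\|h^{1/2}\Lambda^{-1/2}\|^2\le C_R$. Therefore
$$2\zeta\sigma\le\big\|\Lambda^{-1/2}h^{1/2}Yh^{1/2}\Lambda^{-1/2}\big\|_2\le C_R\|Y\|_2 .$$

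Use $s=\zeta^2+(s_++s_-)/2$ as a competitor in (19). The determinant is multiplicative on $\log^+$ operators [HS], so
$$S_0(\lambda+i\zeta)+S_0(\lambda-i\zeta)-2S_0(\lambda)\le\frac{2\zeta^2}t+\phi\log(1-Y^2)\le\Big(\frac2t-\frac{4\sigma^2}{C_R^2}\Big)\zeta^2 .$$
Write $\lambda=\lambda_1+i\lambda_2$ and $c_R=2t\sigma^2/C_R^2$. We have shown that $1-\frac t2\partial_2^2S_0\ge c_R$ almost everywhere on the disc $|\lambda|<R$. By subharmonicity, also $1+\frac t2\partial_1^2S_0\ge c_R$ there.

In real coordinates $\Phi=(\lambda_1+\frac t2\partial_1S_0,\ \lambda_2-\frac t2\partial_2S_0)$, so
$$D\Phi=\begin{pmatrix}1+\frac t2\partial_1^2S_0&\frac t2\partial_1\partial_2S_0\\[2pt]-\frac t2\partial_1\partial_2S_0&1-\frac t2\partial_2^2S_0\end{pmatrix}.$$
Its symmetric part is at least $c_R$ almost everywhere on the disc. Since $\Phi$ is Lipschitz, mollifying and integrating along segments gives
$$|\Phi(\lambda)-\Phi(\lambda')|\ge c_R|\lambda-\lambda'|\qquad(|\lambda|,|\lambda'|<R).$$
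As $R$ is arbitrary, $\Phi$ is injective and locally bi-Lipschitz. Since $|\Phi-\mathrm{id}|\le\sqrt t$, it is proper, and it is surjective by Brouwer's theorem. So $\Phi$ is a homeomorphism. Finally, $\mu_\gamma=\Phi_*\mu_0$ has density at most $1/(\pi tc_R^2)$ on the image of the disc. ∎
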